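\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[letterpaper,margin=1.2in]{geometry}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\bFDR}{\mathrm{bFDR}}
\newcommand{\lfdr}{\mathrm{lfdr}}
\newcommand{\SI}{\mathrm{SI}}
\newcommand{\ASI}{\mathrm{ASI}}
\newcommand{\SSI}{\mathrm{SSI}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}

\title{Optimal local false discovery rate control\\ with conservative or positively dependent $p$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

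\begin{document}
\maketitle

\begin{abstract}
The Benjamini--Hochberg procedure stays valid when null $p$-values are conservative or positively dependent. \citet{SXF} left both extensions open for the maximum local false discovery rate (max-lfdr), and their support line procedure is now known to fail in both. We show that, when the lfdr is monotone, the number of rejections should be read from the \emph{intercept} of the support line instead of its point of contact. For independent super-uniform nulls, this gives exact finite-sample control. An adaptive version attains, for every continuous marginal distribution, the largest limiting rejection fraction available to a valid procedure. Under positive regression dependence, we prove that the power of the level-$\beta$ intercept can be kept with max-lfdr at most $\beta(1+\log(1/\beta))$, and that no equally powerful procedure has a smaller worst case. A smoothed intercept gives exact control for independent compound $p$-values, with no condition on null densities.
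\end{abstract}

\section{Motivation and contributions}\label{sec:intro}

The procedure of \citet{BH} (BH) is widely used partly because it asks little of the $p$-values. It controls the false discovery rate (FDR) as soon as the null $p$-values are super-uniform and the family is positively regression dependent on the nulls \citep[PRDS,][]{BY}. This covers discrete tests, composite nulls and many correlated designs.

The FDR is an average, however, and it says little about the weakest discoveries. The local false discovery rate \citep[lfdr,][]{Efron} assesses them individually. \citet{SXF} introduced the max-lfdr, the expected largest lfdr among the rejections. When the lfdr is monotone, it equals the probability that the last rejection is false, called the boundary FDR \citep[bFDR,][]{XSF}. Their support line (SL) procedure controls it for independent $p$-values whose null density is at most one on the relevant range. In their concluding discussion, they leave open the two extensions enjoyed by BH: super-uniform nulls and positive dependence.

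Later work shows that SL has neither. It fails for conformal $p$-values \citep{GRX}. It remains valid under PRDS for two hypotheses \citep{MIX}, but not for three. Indeed, with $m_0$ nulls and $m_1=m-m_0$ alternatives, \citet{LZD} compute its worst-case bFDR at level $\alpha$ to be
\begin{equation}\label{eq:LZD}
1-(1-\alpha)(1-m_1\alpha/m)^{m_0-1},
\end{equation}
both for independent super-uniform nulls and for uniform nulls under PRDS. Making SL safe requires a level of order $1/m$, at which it rejects a vanishing fraction of continuous $p$-values. Available positive results add conditions on the null densities \citep{ZBI}, or reduce the problem to the design of local tests in a closure principle \citep{ZZZR}. How many hypotheses can be rejected under the assumptions that suffice for BH, and by which procedure, has remained unknown.

We answer this question for monotone lfdr. Draw the line of slope $1/\alpha$ that supports the distribution function $F$ of the $p$-values from above. SL rejects the fraction $F(\tau)$, where $\tau$ is the point of contact. We reject the fraction at which the same line meets the vertical axis,
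\begin{equation}\label{eq:kappa}
\kappa_\alpha(F)=\sup_{t\in[0,1]}\{F(t)-t/\alpha\}.
\end{equation}
About $m\tau/\alpha$ hypotheses lie between these two ranks, and super-uniformity allows only about $m\tau$ of them to be null. By monotonicity, the first of them is the least likely to be null. The difficulty is that $\tau$ is selected from the same data. Our contributions are the following.
\begin{itemize}
\item[(i)] {\it A limit for all procedures.} With conservative nulls, no valid procedure can reject, with probability tending to one, a fraction larger than an explicit intercept $\kappa^*_\alpha(F)$. In particular, the SL cutoff is out of reach (Section~\ref{sec:limit}).
\item[(ii)] {\it Exact control.} The support intercept procedure ($\SI$) has bFDR at most $\pi_0\alpha$ for independent super-uniform nulls. Its expected number of rejections is at least $m\kappa_\alpha(F)-\sqrt{2\pi m}$ for every $F$ (Section~\ref{sec:SI}).
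\item[(iii)] {\it An optimal adaptive procedure.} The adaptive version ($\ASI$) is valid in finite samples and attains $\kappa_\alpha^*(F)$ for every $F$ (Section~\ref{sec:adaptive}).
\item[(iv)] {\it The price of positive dependence.} Among procedures that reach $\kappa_\beta$, the smallest worst-case bFDR is exactly $\beta$ under independence and exactly $\beta(1+\log(1/\beta))$ under PRDS (Section~\ref{sec:prds}).
\item[(v)] {\it Compound $p$-values.} A smoothed intercept ($\SSI$) keeps exact control when the nulls are super-uniform only on average (Section~\ref{sec:compound}).
\end{itemize}
Table~\ref{tab} lists the procedures. Under independence, we suggest $\SI$, or $\ASI$ when $m$ is large and many signals are expected. Under PRDS, we suggest $\CS$, which is the usual closed testing lower bound on the number of false nulls, used as a number of rejections. At confidence level $95\%$, it has max-lfdr below $0.2$.

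\begin{table}[h]
\centering
\caption{Procedures and guarantees. All rows use monotonicity (Assumption~\ref{ass:mono}).}\label{tab}
\begin{tabular}{llll}
\toprule
Procedure & Null $p$-values & bFDR bound & Limiting fraction\\
\midrule
$\SI$ & super-uniform, independent & $\pi_0\alpha$ & $\kappa_\alpha(F)$\\
$\ASI$ & super-uniform, independent & $\alpha$ & $\kappa^*_\alpha(F)$ (optimal)\\
$\CS$ & super-uniform, PRDS & $\beta(1+\log(1/\beta))$ & at least $\kappa_\beta(F)$\\
$\SSI$ & compound, independent & $\alpha$ & at least $\kappa_\alpha(F)$\\
\bottomrule
\end{tabular}
\end{table}

\section{Setting}\label{sec:setting}

We observe $p=(p_1,\dots,p_m)\in[0,1]^m$. The label $H_i$ is $0$ for a null and $1$ otherwise, and the labels may be fixed or random. Write $\cH_0=\{i:H_i=0\}$, $m_0=|\cH_0|$, $\pi_0=\E[m_0]/m$ and
\[
N(t)=\#\{i:p_i\le t\},\qquad V(t)=\#\{i\in\cH_0:p_i\le t\},\qquad F_m=N/m.
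\]
Let $\sigma$ sort the $p$-values increasingly, with ties broken uniformly at random. Let $\cG$ be the $\sigma$-field generated by $p_{(1)}\le\dots\le p_{(m)}$. A \emph{procedure} is a $\cG$-measurable $K\in\{0,\dots,m\}$, and it rejects $\sigma(1),\dots,\sigma(K)$. With $\ell_k=\P(H_{\sigma(k)}=0\mid\cG)$ and $\ell_0=0$, its boundary FDR is
\[
\bFDR(K)=\P(K\ge1,\ H_{\sigma(K)}=0)=\E[\ell_K].
\]
A \emph{two-groups model} is one in which the pairs $(H_i,p_i)$ are iid. There $\ell_k=\lfdr(p_{(k)})$, where $\lfdr(t)=\P(H_1=0\mid p_1=t)$. We work under the condition that smaller $p$-values are stronger evidence.

\begin{assumption}\label{ass:mono}
Almost surely, $\ell_1\le\ell_2\le\dots\le\ell_m$.
\end{assumption}

Under it, $\bFDR(K)=\E[\max_{k\le K}\ell_k]$ is the max-lfdr, and it bounds the FDR. In a two-groups model, it holds when the lfdr is nondecreasing, which is the standing assumption of \citet{SXF}. With fixed labels, it follows from a likelihood ratio ordering (Lemma~\ref{lem:mlr}). Examples are independent one-sided tests of composite nulls in a common monotone likelihood ratio family, continuous or discrete, and one-sided tests of positively equicorrelated normal means. The worst cases constructed for \eqref{eq:LZD} also satisfy it, since all their alternatives precede all their nulls.

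A variable is super-uniform if it is at most $t$ with probability at most $t$, for all $t\geq 0$. We consider the two usual conditions for BH.

\begin{assumption}\label{ass:ind}
Given the labels, each null $p_i$ is super-uniform and independent of $p_{-i}=(p_j)_{j\ne i}$.
\end{assumption}

\begin{assumption}\label{ass:prds}
Given the labels, each null $p_i$ is super-uniform, and $t\mapsto\P(p\in A\mid p_i=t)$ is nondecreasing for every increasing Borel set $A$.
\end{assumption}

Throughout, $\alpha,\beta\in(0,1)$.

\section{Main results}

We first bound what any procedure can achieve with conservative nulls, and then attain the bound.

\subsection{A limit on the number of rejections}\label{sec:limit}

For a distribution function $F$ on $[0,1]$, let
\[
\bar\pi(F)=\inf_{t\in[0,1)}\frac{1-F(t)}{1-t},\qquad
\kappa^*_\alpha(F)=\sup_{t\in[0,1]}\Big\{F(t)-\frac{\bar\pi(F)\,t}{\alpha}\Big\}.
\]
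The first quantity is the classical upper bound on the null proportion \citep{GW}. The second is the intercept \eqref{eq:kappa} with the slope adjusted accordingly.

\begin{theorem}\label{th:limit}
Let $F$ be atomless. Let $(K_m)$ be procedures with $\bFDR(K_m)\le\alpha$ in every two-groups model with marginal $F$, super-uniform null and nondecreasing lfdr. Then, for iid $p$-values with law $F$, every $\lambda\in(\alpha,1]$ and every $u>\kappa^*_\lambda(F)$,
\[
\limsup_{m\to\infty}\P(K_m\ge um)\le\alpha/\lambda .
\]
In particular, $\P(K_m\ge um)$ does not tend to one for any $u>\kappa^*_\alpha(F)$.
\end{theorem}

The proof is in Section~\ref{pf:limit}. The next result, proved in Section~\ref{pf:nomono}, shows that a shape condition such as Assumption~\ref{ass:mono} cannot be dispensed with.

\begin{proposition}\label{prop:nomono}
Let $F$ be atomless with $\bar\pi(F)>0$. Suppose that $K_m/m\to u\in(0,1)$ in probability for iid $p$-values with law $F$. Then $\bFDR(K_m)\to1$ in some two-groups model with marginal $F$ and super-uniform null.
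\end{proposition}

\subsection{SI procedure}\label{sec:SI}

Put $t_d=\alpha d/m$ for integers $d\ge1$. Given a slope $c>0$, define
\begin{equation}\label{eq:D}
\begin{gathered}
D(d)=N(t_d)-cd,\qquad M=\max_{d\ge1}D(d),\\
a=\min\{d:D(d)>M-1\},\qquad b=\max\{d:D(d)=M\}.
\end{gathered}
\end{equation}

\begin{definition}\label{def:SI}
The support intercept procedure at level $\alpha$ with slope $c$ is
\[
K^c=\big(N(t_a)-\lceil cb\rceil+1\big)_+ .
\]
The procedure $\SI$ is the case $c=1$. There $a$ and $b$ are the first and last maximizers of $D$, and $K^{\SI}=(M+1-(b-a))_+$.
\end{definition}

The gap $b-a$ corrects for selection. Deleting any $p$-value in $[0,t_a]$ leaves $b$ unchanged (Lemma~\ref{lem:loo}), so for these $p$-values $t_b$ acts as a threshold chosen without them. Write $p^{i\to0}$ for the vector $p$ with its $i$-th entry set to zero.

\begin{theorem}\label{th:control}
Let $c=c(p)>0$ be symmetric and coordinatewise nondecreasing. Under Assumptions~\ref{ass:mono} and~\ref{ass:ind},
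\[
\bFDR(K^c)\le\frac{\alpha}{m}\,\E\sum_{i\in\cH_0}\frac1{c(p^{i\to0})}.
\]
In particular, $\bFDR(K^{\SI})\le\pi_0\alpha$.
\end{theorem}

The correction is small, with no regularity condition on the distribution of the $p$-values.

\begin{theorem}\label{th:power}
If the $p$-values are iid with any distribution function $F$, then
\[
\E K^{\SI}\ge m\kappa_\alpha(F)-\sqrt{2\pi m},
\]
and $K^{\SI}/m\to\kappa_\alpha(F)$ in probability.
\end{theorem}

These results are proved in Sections~\ref{pf:control} and~\ref{pf:power}.

\begin{remark}
\citet{SXF} analyze the optimum of the support line objective as a function of a single $p$-value, and \citet{GRX} carry this out on a grid. Lemma~\ref{lem:loo} uses the same device, but follows the optimizer instead of the optimal value. A first near-optimizer, with a random tolerance, appears in the knockoff procedure of \citet{Soloff}, where it is itself the cutoff.
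\end{remark}

\subsection{Adaptive SI procedure}\label{sec:adaptive}

To reach $\kappa^*_\alpha$, the slope must estimate $\bar\pi(F)$. We take a minimum of Storey estimators, as in \citet{GR}, here with an additive offset:
\begin{equation}\label{eq:pihat}
\hat\pi_0=\inf_{t\in[0,1)}\frac{1+\gamma+m-N(t)}{m(1-t)},\qquad\gamma=\sqrt{2m(2+\log m)} .
\end{equation}

\begin{definition}
The adaptive procedure $\ASI$ is $K^c$ with $c=\hat\pi_0$.
\end{definition}

\begin{theorem}\label{th:adapt}
Under Assumptions~\ref{ass:mono} and~\ref{ass:ind}, $\bFDR(K^{\ASI})\le\alpha$ for every $m$. If the $p$-values are iid with any distribution function $F$, then $K^{\ASI}/m\to\kappa^*_\alpha(F)$ in probability.
\end{theorem}

The proof is in Section~\ref{pf:adapt}. Together with Theorem~\ref{th:limit}, it shows that one procedure is optimal at every atomless $F$ simultaneously.

\begin{remark}
Theorem~\ref{th:control} also gives level $\alpha$ with the fixed-parameter estimator of \citet{STS}. That estimator satisfies $\E\sum_{i\in\cH_0}1/c(p^{i\to0})\le m$ \citep{BKY,BR09}, and it is less conservative than \eqref{eq:pihat} for small $m$.
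\end{remark}

\section{The price of positive dependence}\label{sec:prds}

Under PRDS, a null $p$-value can influence the threshold through the other $p$-values, and the leave-one-out argument no longer applies. We use a procedure that is at least as large as the intercept.

\begin{definition}\label{def:CS}
Let $\hat n$ be the smallest $n\in\{1,\dots,m\}$ such that $p_{(m-n+j)}\le j\beta/n$ for some $j\in\{1,\dots,n\}$. Set $\hat n=m+1$ if there is none. The closed Simes count at level $\beta$ is $K^{\CS}=m+1-\hat n$.
\end{definition}

The number $\hat n-1$ is the quantity $h$ of \citet{Hommel88}. Thus $K^{\CS}$ is the closed testing lower confidence bound on the number of false nulls \citep{GS,GMKS}. As a confidence bound, it does not say which hypotheses are false. Under monotonicity, it also gives a guarantee for each of the $K^{\CS}$ smallest $p$-values. Put
\[
\varphi(\beta)=\beta\big(1+\log(1/\beta)\big).
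\]

\begin{theorem}\label{th:prds}
Under Assumptions~\ref{ass:mono} and~\ref{ass:prds}, $\bFDR(K^{\CS})\le\varphi(\beta)$. Moreover, for every $p$, the count $K^{\CS}$ is at least $m\kappa_\beta(F_m)$ and at least $K^{\SI}$ at level $\beta$.
\end{theorem}

The proof (Section~\ref{pf:prds}) adapts the FDR-linking argument of \citet{Su}, where $\varphi$ bounds the FDR of BH when only the nulls are positively dependent. For BH, the logarithm disappears under full PRDS. For the bFDR it does not, whatever the procedure.

Say that $(K_m)$ \emph{reaches} $\kappa_\beta$ if $K_m/m\ge\kappa_\beta(F)-o_P(1)$ whenever the $p$-values are iid with an atomless concave distribution function $F$. This asks for power only in the standard model, with uniform null and nonincreasing alternative density.

\begin{theorem}\label{th:lower}
Suppose that $(K_m)$ reaches $\kappa_\beta$, and let $\varepsilon>0$. There is a sequence of models with exactly uniform nulls, satisfying Assumptions~\ref{ass:mono} and~\ref{ass:prds}, along which
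\[
\liminf_{m\to\infty}\bFDR(K_m)\ge\varphi(\beta)-\varepsilon .
\]
\end{theorem}

\begin{corollary}\label{cor}
Among sequences of procedures that reach $\kappa_\beta$, the smallest possible supremum of the bFDR, over $m$ and over models, equals $\beta$ under Assumptions~\ref{ass:mono} and~\ref{ass:ind}. It equals $\varphi(\beta)$ under Assumptions~\ref{ass:mono} and~\ref{ass:prds}. These values are attained by $\SI$ and $\CS$ respectively.
\end{corollary}

Both proofs are in Section~\ref{pf:lower}.

\begin{remark}\label{rem:C}
Theorem~\ref{th:prds} uses dependence only through the Simes $p$-value $S$ of the nulls. If $\P(S\le x)\le Cx$ for all $x$, the same proof gives the bound $\varphi(\min(C\beta,1))$ under Assumption~\ref{ass:mono}. One may take $C=\sum_{k\le m}1/k$ under arbitrary dependence \citep{Hommel83}, and $C=e$ for two-sided Gaussian tests with any correlation \citep[Corollary~3.2]{Wei}.
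\end{remark}

\begin{remark}
The logarithm can be avoided by giving up on reaching $\kappa_\beta$. If BH at level $\alpha/2$ makes $R$ rejections, Lemma~\ref{lem:window} shows that $K=\lceil R/2\rceil$ has bFDR at most twice the FDR of BH, hence at most $\pi_0\alpha$. This rule discards about half of the signals even when they are perfectly separated from the nulls. The idea of assessing the lfdr at rank $r$ through the FDR at rank $2r$ is due to \citet{Bickel}.
\end{remark}

\section{Extension to compound $p$-values}\label{sec:compound}

The $p$-values are \emph{compound} if, given the labels, $\sum_{i\in\cH_0}\P(p_i\le t)\le mt$ for all $t\geq 0$. \citet{ZBI} show that SL has no constant-factor guarantee for independent compound $p$-values, even under a stronger bound on the average null density. We obtain exact control by replacing the maximizer with exponential weights, the stabilization device of \citet{MT}.

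\begin{definition}
Take $c=1$ in \eqref{eq:D} and $\eta=m^{-1/2}$. Let $\nu$ be the probability on $\{1,\dots,m\}$ with $\nu(d)\propto e^{\eta D(d)}$. The smoothed procedure $K^{\SSI}$ is the largest $k\in\{1,\dots,m\}$ such that
\begin{equation}\label{eq:SSI}
\sum_{d=1}^m\nu(d)\,\frac{(N(t_d)-k+1)_+}{d}\ge e^\eta ,
\end{equation}
and $K^{\SSI}=0$ if there is none.
\end{definition}

\begin{theorem}\label{th:compound}
Suppose that Assumption~\ref{ass:mono} holds and that, given the labels, the $p$-values are independent and compound. Then $\bFDR(K^{\SSI})\le\alpha$. Moreover, for every $p$,
\[
K^{\SSI}\ge m\kappa_\alpha(F_m)-1-\sqrt m\,(3+2\log m).
\]
\end{theorem}

The proof is in Section~\ref{pf:compound}.

\section{A closed-form illustration}

The cost of allowing conservative nulls is explicit for $F(t)=\pi_0t+(1-\pi_0)t^\theta$, with $\theta,\pi_0\in(0,1)$. The point of contact solves $\theta(1-\pi_0)\tau^{\theta-1}=1/\alpha-\pi_0$, and $\kappa_\alpha(F)=(1-\theta)(1-\pi_0)\tau^\theta$. The limiting ratio of the numbers of rejections of $\SI$ and SL is therefore
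\[
\frac{\kappa_\alpha(F)}{F(\tau)}=\frac{(1-\theta)(1-\pi_0\alpha)}{1-(1-\theta)\pi_0\alpha}.
\]
For $\pi_0=0.9$ and $\alpha=0.2$, it is about $0.88$, $0.71$ and $0.45$ at $\theta=0.1$, $0.25$ and $0.5$. The loss is thus small for strong signals. By contrast, SL recalibrated through \eqref{eq:LZD} has limiting ratio zero.

\section{Conclusion and discussion}

Under a monotone lfdr, the max-lfdr can be controlled with the assumptions that suffice for BH. Conservative nulls move the attainable cutoff from the point of contact of the support line to its intercept, and $\ASI$ attains that cutoff. Positive dependence multiplies the level by $1+\log(1/\beta)$, and this factor is exact.

The optimality statements are asymptotic, and concern fractions rejected with probability tending to one. They hold at each atomless $F$ under independence, and in the minimax sense of Corollary~\ref{cor} under PRDS. We do not claim finite-sample admissibility. In particular, the term $b-a$ makes $\SI$ non-monotone in the $p$-values, and a monotone version with the same guarantees would be of interest. Finally, Proposition~\ref{prop:nomono} shows that a shape condition is needed, but weaker ones than Assumption~\ref{ass:mono} may suffice.

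\appendix

\section{Proofs}

\subsection{Notation and standard facts}

Distribution functions are extended by $1$ to the right of $1$. For $n$ iid variables with distribution function $F$, the supremum $\Delta$ of $|\#\{i:X_i\le t\}-nF(t)|$ over $t$ satisfies \citep{Massart}
\begin{equation}\label{eq:dkw}
\P(\Delta>x)\le2e^{-2x^2/n}\quad(x>0),\qquad\text{hence}\qquad\E\Delta\le\sqrt{\pi n/2}.
\end{equation}
Let $q_{(1)}\le\dots\le q_{(m_0)}$ be the ordered null $p$-values. Put $S=\min_r m_0q_{(r)}/r$, with $S=\infty$ if $m_0=0$. Under Assumption~\ref{ass:prds}, the Simes inequality holds \citep{BY,BR08}:
\begin{equation}\label{eq:simes}
\P(S\le x)\le x\quad(x\ge0).
\end{equation}
Finally, when $c=1$,
\begin{equation}\label{eq:Mkappa}
M\le m\kappa_\alpha(F_m)\le M+1 .
\end{equation}
The first inequality is immediate. For the second, given $t\in[0,1]$, take $d=\max(1,\lceil mt/\alpha\rceil)$. Then $t_d\ge t$ and $d\le mt/\alpha+1$, so $N(t)-mt/\alpha\le D(d)+1$.

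\subsection{Proof of Theorem~\ref{th:limit}}\label{pf:limit}

Write $\bar\pi=\bar\pi(F)$ and $v=\kappa^*_\lambda(F)$. We may assume $v<u\le1$, which forces $\bar\pi>0$. Define
\[
G(x)=\max\{0,\ \lambda(x-v),\ \bar\pi-1+x\}.
\]
This function is convex. Its right derivative $g$ is nondecreasing, takes values in $[0,1]$, and is at least $\lambda$ on $(v,1]$.

The definition of $v$ gives $\lambda(F(t)-v)\le\bar\pi t$. The definition of $\bar\pi$ gives $\bar\pi-1+F(t)\le\bar\pi t$. Hence
\[
G(F(t))\le\bar\pi t\quad(t\in[0,1]),\qquad G(0)=0,\qquad G(1)=\bar\pi .
\]
Draw $p_i$ from $F$, and declare it null with probability $g(F(p_i))$, independently over $i$. The lfdr is $g\circ F$, which is nondecreasing. Since $F(p_i)$ is uniform, $\P(H_i=0,\,p_i\le t)=G(F(t))$. The null proportion is thus $\bar\pi$, and the null is super-uniform.

Now $F(p_{(\lceil um\rceil)})\to u>v$ in probability. Therefore
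\[
\alpha\ge\bFDR(K_m)\ge\lambda\big(\P(K_m\ge um)-o(1)\big),
\]
which is the first claim. The second follows because $\lambda\mapsto\kappa_\lambda^*(F)$ is continuous. \qed

\subsection{Proof of Proposition~\ref{prop:nomono}}\label{pf:nomono}

Let $\rho=\min(\bar\pi,1-u)/2$, and choose $x>0$ with $F(x)=u/2$. Choose $\delta>0$ such that
\[
\delta<u/2,\qquad u+\delta<1-\rho,\qquad2\delta\le\rho x.
\]
Declare $p_i$ null exactly when $F(p_i)\in[u-\delta,u+\delta]\cup(1-\rho,1]$. Then $\pi_0=2\delta+\rho\le2\rho\le\bar\pi$.

We check that $\P(H_i=0,\,p_i\le t)\le\pi_0t$. For $t\le x$, the left side is zero. For $t>x$ with $F(t)<1-\rho$, it is at most $2\delta\le\rho x\le\pi_0t$. For $F(t)\ge1-\rho$, it equals $\pi_0-(1-F(t))\le\pi_0-\bar\pi(1-t)\le\pi_0t$. So the null is super-uniform.

Finally, $F(p_{(K_m)})\to u$ in probability, so the last rejection is null with probability tending to one. \qed

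\subsection{Proof of Theorem~\ref{th:control}}\label{pf:control}

When $K^c\ge1$, the ranks $K^c,\dots,N(t_a)$ form a window of length $\lceil cb\rceil$, and their $p$-values are at most $t_a$. Lemma~\ref{lem:window} and the relation $b=mt_b/\alpha$ give
\begin{equation}\label{eq:main}
\bFDR(K^c)\le\E\frac{V(t_a)}{cb}=\frac\alpha m\,\E\sum_{i\in\cH_0}\frac{\ind{p_i\le t_a}}{c\,t_b}.
\end{equation}

Condition on the labels, take $i\in\cH_0$, and fix $p_{-i}$. Let $c(u)$ be the slope when $p_i=u$. With $b_i$ as in Lemma~\ref{lem:loo}, put $T(u)=t_{b_i(c(u))}$. Since $c(u)$ is nondecreasing, $T$ is nonincreasing by Lemma~\ref{lem:loo}(i). Define
\[
A=\{u\in[0,1]:u\le T(u)\},\qquad u^*=\sup A\ge\alpha/m .
\]
Every $u\in A$ satisfies $T(u)\ge u^*$. Indeed, let $u'\in A$. If $u'\le u$, then $u'\le u\le T(u)$. If $u'>u$, then $u'\le T(u')\le T(u)$.

Suppose that $p_i\le t_a$. By Lemma~\ref{lem:loo}(ii), $t_b=T(p_i)$. As $t_a\le t_b$, we get $p_i\in A$, and so $p_i\le u^*\le t_b$. Consequently,
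\[
\frac{\ind{p_i\le t_a}}{c\,t_b}\le\frac{\ind{p_i\le u^*}}{c(0)\,u^*}.
\]
Both $u^*$ and $c(0)$ depend only on $p_{-i}$. By Assumption~\ref{ass:ind}, the conditional expectation of the right side is at most $1/c(0)=1/c(p^{i\to0})$. Substituting in \eqref{eq:main} gives the result. \qed

\subsection{Proof of Theorem~\ref{th:power}}\label{pf:power}

Here $c=1$. Let $y=b-a$. Since $D(a)=D(b)$, exactly $y$ of the $p$-values lie in $(t_a,t_b]$. Also $0\le M+1\le N(t_a)\le m-y$. Therefore
\begin{equation}\label{eq:gap}
0\le M+1-K^{\SI}=\min(y,M+1)\le\min(y,m-y)\le2y(1-y/m).
\end{equation}

Write $b_i=b_i(1)$. Parts (ii) and (iii) of Lemma~\ref{lem:loo} give three facts:
\begin{itemize}
\item $p_i\le t_a$ if and only if $p_i\le t_{b_i}$;
\item $b_i$ is a maximizer of $D$, so $a\le b_i\le b$ and $N(t_{b_i})=N(t_b)-(b-b_i)$;
\item $b_i=b$ unless $p_i\in(t_a,t_b]$, so $\sum_i(b-b_i)\le y^2$.
\end{itemize}
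Let $\Delta=\sup_t|N(t)-mF(t)|$. Since $b_i$ is independent of $p_i$,
\[
\E N(t_a)=\sum_{i=1}^m\E F(t_{b_i})\ge\frac1m\sum_{i=1}^m\E N(t_{b_i})-\E\Delta\ge\E N(t_b)-\frac{\E y^2}{m}-\E\Delta .
\]
As $N(t_b)-N(t_a)=y$, this reads $\E[y(1-y/m)]\le\E\Delta$. By \eqref{eq:gap} and \eqref{eq:dkw},
\[
\E[M+1-K^{\SI}]\le\sqrt{2\pi m}.
\]
By \eqref{eq:Mkappa}, $\E[M+1]\ge m\,\E\kappa_\alpha(F_m)\ge m\kappa_\alpha(F)$, which gives the first claim. The second follows from the last display, \eqref{eq:Mkappa}, and $|\kappa_\alpha(F_m)-\kappa_\alpha(F)|\le\Delta/m$. \qed

\subsection{Proof of Theorem~\ref{th:adapt}}\label{pf:adapt}

\paragraph{Control.}
The estimator $\hat\pi_0$ is symmetric, coordinatewise nondecreasing and at least $\gamma/m$. Condition on the labels, take $i\in\cH_0$, and let $n=m_0-1$. The other nulls are independent, and each is stochastically larger than a uniform variable. By \eqref{eq:dkw}, outside an event of probability at most $2e^{-\gamma^2/(2m)}=2e^{-2}/m$,
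\[
\#\{j\in\cH_0\setminus\{i\}:p_j>t\}\ge n(1-t)-\gamma/2\quad\text{for all }t\in[0,1).
\]
When this holds, $m\hat\pi_0(p^{i\to0})\ge m_0+\gamma/2$. Hence
\[
\E\frac{m_0}{m\hat\pi_0(p^{i\to0})}\le\frac{m_0}{m_0+\gamma/2}+\frac{m_0}{\gamma}\cdot\frac{2e^{-2}}m\le1-\frac{\gamma}{2m+\gamma}+\frac{2e^{-2}}{\gamma}.
\]
Since $\gamma^2\ge4m$ and $\gamma\ge2$, we have $2m+\gamma\le\gamma^2$, and the right side is at most one. Theorem~\ref{th:control} then gives $\bFDR(K^{\ASI})\le\alpha$.

\paragraph{Convergence.}
Let $\epsilon=\sup_t|F_m(t)-F(t)|=O_P(m^{-1/2})$ and $\delta=\gamma/m$. Then $\delta\to0$ and $\delta\sqrt m\to\infty$. We work on the event $\epsilon\le\delta/2$, whose probability tends to one. On it, $\hat\pi_0\ge\bar\pi+\delta/2$. Evaluating \eqref{eq:pihat} at any fixed $t$ bounds $\hat\pi_0$ from above, so $\hat\pi_0\to\bar\pi$ in probability.

Put $s=\bar\pi/\alpha$, $\hat s=\hat\pi_0/\alpha$ and $\psi(t)=F(t)-st$ for $t\ge0$. The function $\psi$ is upper semicontinuous, with maximum $\kappa^*=\kappa^*_\alpha(F)$. Let $\tau\in[0,1]$ be its smallest maximizer. For every $d$,
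\begin{equation}\label{eq:up}
D(d)/m=F_m(t_d)-\hat s\,t_d\le\psi(t_d)-(\hat s-s)t_d+\epsilon .
\end{equation}
Using a grid point in $[\tau,\tau+\alpha/m]$, we also have
\begin{equation}\label{eq:down}
M/m\ge\kappa^*-(\hat s-s)\tau-\epsilon-\hat s\alpha/m .
\end{equation}
Hence $M/m\to\kappa^*$ in probability.

Comparing \eqref{eq:up} at $d=b$ with \eqref{eq:down} yields $(\hat s-s)(t_b-\tau)\le2\epsilon+\hat s\alpha/m$. Since $\hat s-s\ge\delta/(2\alpha)$, this gives $t_b\le\tau+o_P(1)$. Next, \eqref{eq:up} at $d=a$ gives $\psi(t_a)\ge(M-1)/m-\epsilon=\kappa^*-o_P(1)$. By upper semicontinuity and the choice of $\tau$, it follows that $t_a\ge\tau-o_P(1)$. Thus $t_b-t_a\to0$ in probability. Definition~\ref{def:SI} gives
\[
M-1-m\hat s\,(t_b-t_a)\le K^{\ASI}\le(M+1)_+ ,
\]
and the claim follows. \qed

\subsection{Proof of Theorem~\ref{th:prds}}\label{pf:prds}

Suppose that $K=K^{\CS}\ge1$, and write $n=\hat n$. Let $j$ be the smallest index with $p_{(m-n+j)}\le j\beta/n$. Consider the window of the $j$ ranks $K,\dots,m-n+j$. We claim that its proportion of nulls is at most $\min(1,\beta/S)$. We may assume $S>0$, by \eqref{eq:simes}.

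If $m_0\le n$, we use $V(t)\le m_0t/S$, which follows from the definition of $S$. The proportion is then at most
\[
\frac{V(j\beta/n)}{j}\le\frac{m_0\beta}{nS}\le\frac\beta S .
\]
If $m_0>n$, put $r=j+m_0-n$. Then $j/n\le r/m_0$, and
\[
q_{(r)}\le p_{(m-m_0+r)}=p_{(m-n+j)}\le r\beta/m_0 .
\]
So $S\le\beta$, and the claim is trivial.

Lemma~\ref{lem:window} and \eqref{eq:simes} now give
\[
\bFDR(K^{\CS})\le\E\min(1,\beta/S)\le\int_0^1\min(1,\beta/x)\,dx=\varphi(\beta).
\]

For the last statement, use \eqref{eq:D} with $c=1$ at level $\beta$. By \eqref{eq:Mkappa} and Definition~\ref{def:SI}, it suffices to show $K^{\CS}\ge M+1$. We may assume $M\ge0$. Put $n=m-M$. Since $N(t_b)=M+b\le m$, we have $b\le n$ and
\[
p_{(m-n+b)}=p_{(M+b)}\le b\beta/m\le b\beta/n.
\]
Hence $\hat n\le n$, that is, $K^{\CS}\ge M+1$. \qed

\subsection{Proofs of Theorem~\ref{th:lower} and Corollary~\ref{cor}}\label{pf:lower}

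We build a mixture of two-groups models, each with a concave marginal. In the $j$-th one, a procedure that reaches $\kappa_\beta$ must extend into an interval where the nulls are over-represented.

\paragraph{Construction.}
Fix $\rho\in(0,1)$ and $0=u_0<u_1<\dots<u_J=1$ with $u_1<\rho\beta$. Put $B=\rho/u_1>1/\beta$. Choose $0<x_0<x_1<\dots<x_{J-1}<x_J=1$ with
\begin{equation}\label{eq:scales}
x_{j-1}/x_j<1-1/(B\beta)\qquad(1\le j<J).
\end{equation}
Let $I_1=(0,x_1]$, and $I_k=(x_{k-1},x_k]$ for $2\le k\le J$. For $1\le j\le J$, define a density
\[
g_j=\begin{cases}0&\text{on }I_k,\ k<j,\\ 1/u_k&\text{on }I_k,\ j\le k<J,\\ w_j&\text{on }I_J,\end{cases}
\]
where $w_j$ makes the integral one. The $w_j$ increase with $j$, and they tend to one as $x_{J-1}\to0$. Multiplying $x_0,\dots,x_{J-1}$ by a small constant preserves \eqref{eq:scales}. We may therefore assume
\[
0<w_j\le1/u_{J-1}\quad\text{for all }j,\qquad Bx_{J-1}\le1-\rho .
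\]
For $j<J$, let
\[
h_j=(B-\rho g_j)\mathbf 1_{(0,x_j]}+r_j\mathbf 1_{(0,x_0]},
\]
with $r_j$ chosen so that $\int h_j=1-\rho$. Both terms are nonnegative, because $\rho g_j\le B$ and $Bx_j\le1-\rho$. Put $h_J=h_{J-1}$.

Draw $Z$ with $\P(Z=j)=u_j-u_{j-1}$. Independently, draw iid labels with $\P(H_i=0)=\rho$. Given $Z=j$ and the labels, draw the $p$-values independently, with density $g_j$ for nulls and $h_j/(1-\rho)$ for alternatives.

\paragraph{The nulls are uniform.}
On $I_k$ with $k<J$, the mixed null density is $\sum_{j\le k}(u_j-u_{j-1})/u_k=1$. On $I_J$ it is constant, so it equals one there as well.

\paragraph{Assumption~\ref{ass:mono} holds.}
Given $Z=j$, the model is a two-groups model with lfdr $\rho g_j/(\rho g_j+h_j)$.
\begin{itemize}
\item For $j=1$, the lfdr is constant on $(0,x_0]$ and equals $1$ afterwards.
\item For $1<j<J$, it equals $0$ on $(0,x_{j-1}]$, then $u_1/u_j$ on $I_j$, then $1$.
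\item For $j=J$, it equals $0$ on $(0,x_{J-1}]$, then $1$.
\end{itemize}
It is nondecreasing in each case. Averaging over $Z$ given $\cG$ preserves the ordering of the $\ell_k$.

\paragraph{Assumption~\ref{ass:prds} holds.}
Condition on the labels and on $p_i=t\in I_k$, with $i$ null. If $k<J$, the law of $Z$ is its prior restricted to $\{1,\dots,k\}$. If $k=J$, it is the prior reweighted by the increasing sequence $w_j$. It is thus stochastically nondecreasing in $t$.

Next, $g_{j+1}-g_j$ is nonpositive on $(0,x_{J-1}]$ and nonnegative afterwards. Likewise, $h_{j+1}-h_j$ is nonnegative on $(x_0,1]$, is constant on $(0,x_0]$, and has integral zero. So every $p$-value is stochastically nondecreasing in $Z$. The coordinates are independent given $Z$, and a quantile coupling makes the whole vector nondecreasing in $t$.

\paragraph{The error.}
For $j<J$, let $F^{(j)}$ be the marginal distribution function given $Z=j$. Its density equals $B+r_j$ on $(0,x_0]$, $B$ on $(x_0,x_j]$, $\rho/u_k$ on $I_k$ for $j<k<J$, and $\rho w_j$ on $I_J$. This is nonincreasing, so $F^{(j)}$ is concave. By \eqref{eq:scales},
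\[
\kappa_\beta(F^{(j)})\ge F^{(j)}(x_{j-1})+B(x_j-x_{j-1})-x_j/\beta>F^{(j)}(x_{j-1}).
\]
Since $(K_m)$ reaches $\kappa_\beta$, given $Z=j$ we have $K_m>N(x_{j-1})$ with probability tending to one. The last rejected $p$-value then exceeds $x_{j-1}$, where the lfdr is at least $u_1/u_j$. Therefore
\[
\liminf_{m\to\infty}\bFDR(K_m)\ge\sum_{j=1}^{J-1}(u_j-u_{j-1})\frac{u_1}{u_j}.
\]
As the partition of $[u_1,1]$ is refined, the sum tends to $u_1+u_1\log(1/u_1)=\varphi(u_1)$. Taking $\rho$ close to $1$ and $u_1$ close to $\beta$ proves Theorem~\ref{th:lower}. \qed

\paragraph{Proof of Corollary~\ref{cor}.}
Under PRDS, combine Theorems~\ref{th:prds} and~\ref{th:lower}. Under independence, Theorems~\ref{th:control} and~\ref{th:power} show that $\SI$ at level $\beta$ reaches $\kappa_\beta$ with bFDR at most $\beta$.

Conversely, suppose that $(K_m)$ is valid at a level $\alpha<\beta$. Choose $B\in(1/\beta,1/\alpha)$. Let $F$ have density $B$ on $(0,x]$ and constant density $w$ afterwards, with $x$ so small that $w>B\alpha$. Then $F$ is concave, $\bar\pi(F)=w$, and $\kappa^*_\alpha(F)=0<\kappa_\beta(F)$. By Theorem~\ref{th:limit}, $(K_m)$ does not reach $\kappa_\beta$. \qed

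\subsection{Proof of Theorem~\ref{th:compound}}\label{pf:compound}

\paragraph{Control.}
Write $K=K^{\SSI}$. On $\{K\ge1\}$, Assumption~\ref{ass:mono} gives
\[
(N(t_d)-K+1)_+\,\ell_K\le\sum_{k\le N(t_d)}\ell_k=\E[V(t_d)\mid\cG].
\]
The weights $\nu$ are $\cG$-measurable, so \eqref{eq:SSI} yields
\[
e^\eta\,\bFDR(K)\le\sum_{d=1}^m\frac1d\,\E\sum_{i\in\cH_0}\ind{p_i\le t_d}\,\nu(d).
\]
Condition on the labels. Let $\nu^i$ be the weights obtained when $p_i$ is replaced by an independent copy. This replacement changes each $D(d)$ by at most one, and all the changes have the same sign. Hence $\nu\le e^\eta\nu^i$. Moreover, $\nu^i$ is independent of $p_i$ and has the law of $\nu$. The compound condition then gives
\[
\E\sum_{i\in\cH_0}\ind{p_i\le t_d}\,\nu(d)\le e^\eta\,mt_d\,\E\nu(d)=e^\eta\alpha d\,\E\nu(d).
\]
Dividing by $d$ and summing proves $\bFDR(K)\le\alpha$.

\paragraph{Number of rejections.}
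The maximum $M$ is attained in $\{1,\dots,m\}$, because $D(d)\le-1\le D(1)$ for $d>m$. So $G_d=M-D(d)$ satisfies $\nu(d)\le e^{-\eta G_d}$. Put $L=2\sqrt m\log m$ and $k=M+1-\lceil L+3\sqrt m\rceil$. By \eqref{eq:Mkappa}, it suffices to check \eqref{eq:SSI} for this $k$ when $k\ge1$. For $d\le m$,
\[
\frac{N(t_d)-k+1}{d}\ge1+\frac{3\sqrt m+L-G_d}{d}\ge1+3\eta-(G_d-L)_+ .
\]
Since $ze^{-\eta z}\le1/(e\eta)$ for $z\geq 0$, we also have
\[
\sum_{d=1}^m\nu(d)(G_d-L)_+\le\frac{m\,e^{-\eta L}}{e\eta}=\frac\eta e .
\]
The left side of \eqref{eq:SSI} is therefore at least $1+2\eta$, which is at least $e^\eta$ because $\eta\le1$. \qed

\section{Technical lemmas}

\begin{lemma}\label{lem:window}
Let $K$ be a procedure. Let $w\ge1$ be a $\cG$-measurable integer with $K+w-1\le m$ on $\{K\ge1\}$. Under Assumption~\ref{ass:mono},
\[
\bFDR(K)\le\E\bigg[\frac{\ind{K\ge1}}{w}\sum_{k=K}^{K+w-1}\ind{H_{\sigma(k)}=0}\bigg].
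\]
\end{lemma}

\begin{proof}
On $\{K\ge1\}$, the conditional expectation of the bracket given $\cG$ is the average of $\ell_K,\dots,\ell_{K+w-1}$. This average is at least $\ell_K$.
\end{proof}

\begin{lemma}\label{lem:loo}
For $c>0$, let $b_i(c)$ be the last maximizer over $d\ge1$ of
\[
D_i(d)=\#\{j\ne i:p_j\le t_d\}-cd .
\]
It depends only on $c$ and $p_{-i}$. With $a$ and $b$ as in \eqref{eq:D}:
\begin{itemize}
\item[(i)] $b_i(c)$ is nonincreasing in $c$;
\item[(ii)] if $p_i\le t_a$, then $b_i(c)=b$;
\item[(iii)] if $c=1$ and $p_i>t_a$, then $b_i(1)$ is the largest maximizer $d$ of $D$ with $t_d<p_i$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), let $c<c'$. Adding the optimality inequalities for the two slopes gives $(c'-c)(b_i(c)-b_i(c'))\ge0$.

For the other parts, note that $D_i(d)=D(d)-\ind{p_i\le t_d}$. Suppose that $p_i\le t_a$. For $d\ge a$, we have $D_i(d)=D(d)-1$, whose maximum $M-1$ is last attained at $b$. For $d<a$, we have $D_i(d)\le D(d)\le M-1$. This proves (ii).

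Suppose that $c=1$ and $p_i>t_a$. As $D$ is integer-valued, $D_i(a)=D(a)=M$. Since $D_i\le D\le M$, the maximizers of $D_i$ are the maximizers $d$ of $D$ with $t_d<p_i$. This proves (iii).
\end{proof}

The last lemma is the exchange argument of \citet[Section~5.1]{GRX}, written so as to allow unequal null laws and a latent variable.

\begin{lemma}\label{lem:mlr}
Suppose that, given the labels and a variable $Z$, the $p_i$ are independent with densities $f_i$ with respect to a common measure. Suppose that $f_i(x)f_j(y)\le f_i(y)f_j(x)$ whenever $x\le y$, $i$ is null and $j$ is not. Then Assumption~\ref{ass:mono} holds.
\end{lemma}

\begin{proof}
Given the labels, $Z$ and $\cG$, the probability that $\sigma$ equals a permutation $\varsigma$ is proportional to $\prod_kf_{\varsigma(k)}(p_{(k)})$. Consider the permutations with a null at rank $k$ and an alternative at rank $k+1$. Exchanging these two ranks maps them bijectively onto the permutations with the opposite pattern, and it does not decrease the product. So rank $k+1$ is at least as likely as rank $k$ to carry a null. It remains to average over the labels and $Z$.
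\end{proof}

\end{document}
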